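\documentclass[aps,pre,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts}

\begin{document}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\nb}{\mathcal{N}}

\title{Extremal dynamics on quenched scale-free networks: Exact asymptotics of the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bak-Sneppen model with quenched updating is studied on random scale-free networks of size $N$ and degree exponent $\gamma>2$, $\gamma\neq3$. Without any mean-field assumption, we prove that the stationary fitness density has a sharp step, and we find its position $x_c$ including the leading constant. The result is $x_c^2=\min_m 2[L+(m-1)R]/(w_1+\cdots+w_m)$, where $w_j$ is the $j$-th largest expected degree, and $R$ and $L$ are explicit costs of reaching a hub and a typical vertex from a hub. With $\alpha=1/(\gamma-1)$, the threshold is of order $N^{-\alpha/2}\ln N$ for $\gamma>3$, where mean-field theory predicts a positive limit, and of order $N^{-\alpha/2}(\ln N)^{1/2}(\ln\ln N)^{\alpha/2}$ for $2<\gamma<3$. It is set by the cooperation of the largest hubs and not by the moments of the degree distribution.
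\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Species often change in short bursts separated by long periods of stasis. The model of Bak and Sneppen (BS)~\cite{BS} reduces this behavior to a single rule. Each vertex of a graph carries a fitness in $[0,1]$. At every step the vertex of smallest fitness is \emph{selected}, and it and all its neighbors are \emph{refreshed} with independent uniform values. The rule has no parameter, yet the stationary fitness density of a large system develops a step. It is negligible below a threshold $x_c$ and flat above it.

The threshold can be calculated when the neighbors are redrawn at every step~\cite{FSB,deBoer}. Less is known in the quenched case, where the graph is fixed. Maslov~\cite{Maslov} derived exact equations for the growth of avalanches with their level, and Meester and Znamenski~\cite{MZ03,MZ04} turned this structure into a graphical construction. Gillett \emph{et al.}~\cite{GMN} placed the level at which infinite avalanches appear between $1/(k_{\max}+1)$ and the site percolation threshold. Recently, H\'enard~\cite{Henard} proved the existence of the step on tori of every dimension.

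On scale-free (SF) networks, with degree distribution $P_d(k)\sim k^{-\gamma}$, the available formulas are of mean-field type. Moreno and Vazquez~\cite{MV} proposed $x_c=\langle k\rangle/\langle k^2\rangle$. Lee and Kim~\cite{LK} proposed $(\langle k\rangle+1)/\langle(k+1)^2\rangle$, and they observed that stars prolong avalanches. Masuda, Goh, and Kahng~\cite{MGK} obtained
\begin{equation}
x_c^{\rm MF}=\frac{\langle k\rangle}{\langle k^2\rangle+\langle k\rangle}
\label{eq:mf}
\end{equation}
from a rate equation. They found that it disagrees with their quenched simulations, and attributed the discrepancy to correlations between successive minima. All three formulas have a positive limit for $\gamma>3$. For the contact process, a similar prediction is known to fail because hubs stay active for a long time and reinfect one another~\cite{CD,CPS10,BCP}. The merging of hubs into active clusters was studied for that process in Refs.~\cite{MS,CPS20}. We borrow this picture, although none of those results is used in our proofs.

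Here we solve the quenched case to leading order in $N$. Let $\alpha=1/(\gamma-1)$, and let the weights $w_1\ge\cdots\ge w_N$ satisfy
\begin{equation}
c_1(N/i)^\alpha\le w_i\le c_2(N/i)^\alpha
\end{equation}
for constants $c_1,c_2>0$. Distinct vertices $u$ and $v$ are linked independently with probability
\begin{equation}
\pi_{uv}=1-e^{-w_uw_v/\Omega},\qquad \Omega=\sum_iw_i .
\end{equation}
The choice $w_i\propto i^{-\alpha}$ is the independent-link form of the static model~\cite{static,LGKK}, the network simulated in Refs.~\cite{LK,MGK}. For $\gamma>3$ we assume that $\sum_iw_i^2/\Omega\to\nu>1$. The dynamics runs on the giant component, and $\rho(x)$ is the stationary fitness density averaged over that component. For $\gamma>3$, put
\begin{equation}
R=\frac{\alpha(1-2\alpha)}{2\ln\nu}\ln^2N,\qquad
L=\frac{\alpha(1-\alpha)}{2\ln\nu}\ln^2N,
\label{eq:RL1}
\end{equation}
and for $2<\gamma<3$, put
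\begin{equation}
\begin{split}
R&=\min\Big\{\frac\alpha2,\frac{(1-\alpha)^2}{\alpha}\Big\}\ln N,\\
L&=\frac{\alpha}{2|\ln(\gamma-2)|}\ln N\,\ln\ln N .
\end{split}
\label{eq:RL2}
\end{equation}
We prove that, with
\begin{equation}
x_c=\min_{m\ge1}\left[\frac{2\,[L+(m-1)R]}{w_1+\cdots+w_m}\right]^{1/2},
\label{eq:xc}
\end{equation}
and for every fixed $\theta>0$,
\begin{equation}
\rho(\theta x_c)\longrightarrow
\begin{cases}0,&\theta<1,\\ 1,&\theta>1,\end{cases}
\label{eq:main}
\end{equation}
in probability over the network as $N\to\infty$. The formula has a simple meaning. A hub of degree $w$ multiplies the size of an avalanche at level $\lambda$ by about $e^{\lambda^2w/2}$. Each hub beyond the first costs a factor $e^{-R}$, and the threshold is reached when the product pays for the factor $e^{-L}$ needed to touch a typical vertex.

\section{Locking threshold approach}\label{sec:lock}

In this section the graph is any connected graph with at most $N$ vertices, and $\nb_v$ consists of $v$ and its neighbors. We measure fitness by the level $\lambda=-\ln(1-x)$, so that fresh values are exponential with mean one. Initial values are independent and have the same law.

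Following Refs.~\cite{MZ03,MZ04}, define the locking threshold $\ell(v)$ as the largest value selected after the last refreshment of $v$, or zero if there is none. The positions and values of the past minima reveal only that the fitness of $v$ exceeds $\ell(v)$. Given this history, the fitnesses are therefore independent, and each is $\ell(v)$ plus an exponential variable. The density at $v$ in the original variable is
\begin{equation}
\rho_v(x)=\E\big[e^{\ell(v)};\,\ell(v)\le-\ln(1-x)\big].
\end{equation}
Since $x_c\to0$, Eq.~(\ref{eq:main}) follows once we show that
\begin{equation}
\ell(v)/x_c\to1\quad\text{in probability}
\label{eq:goal}
\end{equation}
in the stationary state, for a uniformly chosen $v$.

The stationary state is well defined. The vector $\ell$ and the last selected vertex $v$ form a Markov chain. Its next step selects a prescribed $z\in\nb_v$ at value $b$ with density at least $e^{-Nb}$. In a fixed number of steps, the selected vertex can thus be steered to the start of a fixed tour of the graph and then along it. After the tour, $\ell$ depends only on the values selected during the tour. This is Doeblin's condition, so the chain converges to a unique stationary law.

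A \emph{$\lambda$-avalanche from $v$} starts by selecting $v$ when all other values exceed $\lambda$, and ends when all values exceed $\lambda$. Its size $s$ is its number of steps, and its range $\xi$ is the set of refreshed vertices. We write $\Prob_v$ and $\E_v$ for its law and $S_\lambda(v)=\E_vs$. This mean is finite, because from any state the avalanche ends within $N$ steps with probability at least $e^{-\lambda N^2}$. The subscript $\lambda$ will often be dropped.

When a $b$-avalanche ends, the excesses over $b$ in its range are independent exponential variables. As $b$ increases, each vertex of the range therefore starts a new, independent $b$-avalanche at unit rate. This gives the graphical construction of Ref.~\cite{MZ03}. Attach to each vertex $z$ a unit-rate Poisson process of levels, and to each point $(z,b)$ an independent $b$-avalanche from $z$. Given $\ell$, call $(z,b)$ \emph{used} if $b>\ell(z)$ or if $z$ is in the range of a used point of lower level. The used avalanches with $b\le\lambda$, taken in order, reproduce the dynamics until a value above $\lambda$ is selected. An avalanche from $v$ corresponds to $\ell=0$ on $\nb_v$ and $\ell=\infty$ elsewhere. We need three consequences.

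First, the construction gives exact rate equations in $\lambda$. By a \emph{target} we mean either a set of vertices, which is hit when one of them is selected, or a mark placed on each step independently with a given probability. Let $\chi(v)$ be the probability that the avalanche from $v$ hits the target. Then
\begin{align}
\partial_\lambda S(v)&=\E_v\sum_{z\in\xi}S(z),\label{eq:rateS}\\
\partial_\lambda\chi(v)&=\E_v\Big[\sum_{z\in\xi}\chi(z);\ \text{no hit}\Big].\label{eq:ratechi}
\end{align}
Equation~(\ref{eq:rateS}) is the inhomogeneous form of Maslov's equation~\cite{Maslov}.

Second, consider the lowest point of a vertex $z\in\nb_v$. It lies below $\lambda$ with probability $p_\lambda=1-e^{-\lambda}\le\lambda$. In that case its avalanche, together with the higher points that it generates, has the law of a $\lambda$-avalanche from $z$. Apart from its first step, the avalanche from $v$ is the union of these parts. Hence, for $z\in\nb_v$,
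\begin{equation}
S(v)\ge p_\lambda S(z),\qquad \chi(v)\ge p_\lambda\chi(z),
\label{eq:low}
\end{equation}
and also
\begin{equation}
S(v)\le1+\lambda\sum_{z\in\nb_v}S(z).
\label{eq:up}
\end{equation}
The same upper bound applies to any subadditive quantity, with $1$ replaced by the contribution of the first step.

Third, lowering $\ell$ can only add used points. Suppose that $v$ is selected after an arbitrary history. Call this step, together with the steps that follow it before a value above $\lambda$ is selected, the \emph{$\lambda$-run}. The run can be coupled so that it contains a $\lambda$-avalanche from $v$. Counting all points as used gives
\begin{equation}
\E[\text{length of the run}]\le1+N\lambda\max_zS_\lambda(z).
\label{eq:run}
\end{equation}

\section{Walk sum approach}\label{sec:walk}

We return to the SF network. Below, $c$ and $C$ are positive constants and $\mathcal L$ is a fixed power of $\ln N$; all three may change from line to line. We take $N$ large, and ``whp'' means with probability tending to one. Put
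\begin{equation}
h=\lceil(\ln N)^{6/\alpha}\rceil,\quad
\mu=\frac{\ln^2N}{\sqrt{w_1}},\quad
\lambda_0=\frac1{\sqrt{hw_1}} .
\end{equation}
Both $\mu$ and $\lambda_0$ equal $N^{-\alpha/2+o(1)}$. Since $x_c^2\le2L/w_1$, we have $x_c=o(\mu)$, and only levels $\lambda\le\mu/2$ will occur.

The vertices of $H=\{1,\dots,h\}$ are called \emph{hubs}. Let $A$ be the adjacency matrix plus the identity, restricted to the other vertices. For $j\in H$, define $\psi_j$ by $\psi_j(i)=\delta_{ij}$ on $H$ and
\begin{equation}
\psi_j(v)=\mu\sum_{z\in\nb_v}\psi_j(z),\qquad v\notin H .
\label{eq:psi}
\end{equation}
Thus $\psi_j(v)$ is the sum of $\mu^{\rm length}$ over walks from $v$ that first meet $H$ at $j$ and end there, with pauses allowed. We write $\psi=\sum_j\psi_j$. A function evaluated on a set means its sum over that set.

Let $d$ be the graph distance and $D=2L/(\alpha\ln N)$. We show in the Appendix that for every fixed small $\epsilon>0$ the following properties hold whp.

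(P1) The giant component contains $H$ and has diameter $O(\ln N)$. Also $\mu\|A\|=o(1)$.

(P2) Each hub $j$ has at least $(1-\epsilon/2)w_j$ \emph{private} neighbors, which are neither hubs nor linked to another hub. Also $\sum_{v\notin H}\psi_j(v)\le(1+\epsilon)\mu w_j$.

(P3) For distinct hubs, $d(i,j)\le D$ and $\mu\psi_j(\nb_i)\le e^{-(1-\epsilon)R}$. A $\lambda_0$-avalanche from $i$ selects $j$ with probability at least $e^{-(1+\epsilon)R}$.

(P4) For some constant $d_0$, the sum of $\psi(v)$ over vertices with $d(v,H)>d_0$ is $o(1)$.

(P5) All but a vanishing fraction of the vertices of the giant component are \emph{typical}. This means that $v\notin H$, $\psi(v)\le e^{-(1-\epsilon)L}$, and $d(v,j)\le(1+\epsilon)D$ for every hub $j$.

From now on we fix such a network. Suppose that $Z\ge0$ satisfies $Z(v)\le\sigma(v)+\lambda Z(\nb_v)$ outside $H$. By (P1), $1-\lambda A$ has a nonnegative inverse, which is entrywise at most $(1-\mu A)^{-1}$. Therefore
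\begin{equation}
Z(v)\le[(1-\lambda A)^{-1}\sigma](v)+\sum_{j\in H}\phi_j(v)Z(j).
\label{eq:comp}
\end{equation}
Here the first term is zero on $H$, $\phi_j=\psi_j$ on $H$, and $\phi_j=(\lambda/\mu)\psi_j$ elsewhere. By (P2), $\psi\le\sqrt N$ and
\begin{equation}
\sum_v\phi_j(v)\le\beta_j:=1+(1+\epsilon)\lambda w_j,\quad
\sum_{j\in H}\beta_j\le\frac{\mathcal L}{\mu}.
\end{equation}
For $\sigma=1$, the first term of Eq.~(\ref{eq:comp}) has Euclidean norm at most $2\sqrt N$, and hence sum at most $2N$. Put $\Sigma=\max_{j\in H}S(j)$. Equations~(\ref{eq:rateS}), (\ref{eq:up}), and (\ref{eq:comp}) give $\max_vS(v)\le3\sqrt N\,\Sigma$ and
\begin{equation}
\partial_\lambda S(j)\le2N+\sum_{i\in H}\E_j[\phi_i(\xi)]\,S(i).
\label{eq:Shub}
\end{equation}
Since $\phi_i(\xi)\le\beta_i$ and $\int_0^{\lambda_0}\sum_i\beta_i\,d\lambda\le1$, we get $\Sigma(\lambda_0)\le N$. By Eq.~(\ref{eq:run}), a $\lambda_0$-run has mean length at most $N^3$.

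We can now locate the stationary activity. Let $f(v)$ be the probability that a step selects $v$, and $P_\lambda$ the probability that it selects a value above $\lambda$. A fresh value is below $\lambda$ with probability at most $\lambda$, and it is selected at most once. Comparing long-time frequencies gives
\begin{equation}
f(v)\le P_\lambda+\lambda f(\nb_v).
\label{eq:fineq}
\end{equation}
Successive selections above $\lambda$ are separated by one $\lambda$-avalanche, so $P_\lambda\le1/\min_vS_\lambda(v)$. The range of an avalanche from vertex 1 contains its private neighbors. Equations~(\ref{eq:rateS}) and (\ref{eq:low}) then give $\partial_\lambda S(1)\ge(1-\epsilon)\lambda w_1S(1)$, so that $\ln S_{\mu/2}(1)\ge c\ln^4N$. By Eq.~(\ref{eq:low}) and (P1), changing the origin lowers this logarithm by at most $C\ln^2N$. Thus $P_{\mu/2}\le e^{-\ln^3N}$. Applying Eq.~(\ref{eq:comp}) to Eq.~(\ref{eq:fineq}) at $\lambda=\mu/2$, we obtain
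\begin{equation}
f(v)\le\psi(v)+2\sqrt N\,e^{-\ln^3N}.
\label{eq:f}
\end{equation}
By (P4), all but a vanishing fraction of the steps take place within distance $d_0$ of the hubs.

\section{Rate equation approach}\label{sec:rate}

Next we determine how long the hubs hold an avalanche. Define
\begin{equation}
a_j=\frac{\lambda^2w_j}2,\qquad
W(\lambda)=R+\sum_j(a_j-R)_+ ,
\end{equation}
where $y_+=\max(y,0)$. Only hubs contribute to the sum for $\lambda\le\mu/2$. Since $W-R=\max_{m\ge0}\sum_{j\le m}(a_j-R)$, Eq.~(\ref{eq:xc}) is the solution of $W(x_c)=L$. The function $W-R$ is convex in $\lambda^2$ and vanishes at zero. Hence
\begin{equation}
\frac{W(\theta x_c)-L}{L-R}\
\begin{cases}\le\theta^2-1,&\theta<1,\\ \ge\theta^2-1,&\theta>1.\end{cases}
\label{eq:convex}
\end{equation}
Note that $L-R\ge cL$, $L\gg\ln N$, and $R\ge c\ln N$.

We begin with an upper bound on the mean size. Fix a hub $j$, put $\psi^*=\psi-\psi_j$, and call an avalanche \emph{confined} if it selects no hub other than $j$. Let
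\begin{equation}
\begin{split}
q(v)&=\Prob_v(\text{not confined}),\\
\Psi(v)&=\E_v[\psi^*(\xi);\ \text{confined}].
\end{split}
\end{equation}
On the other hubs, $q=1$ and $\Psi=0$. Every part of a confined avalanche is confined. For $v\notin H$, the decomposition behind Eq.~(\ref{eq:up}) therefore gives $q(v)\le\lambda q(\nb_v)$ and $\Psi(v)\le\psi^*(v)/\mu+\lambda\Psi(\nb_v)$. Since $A\psi^*\le\psi^*/\mu$, we have $(1-\lambda A)^{-1}\psi^*\le2\psi^*$. Equation~(\ref{eq:comp}) then gives, for all $v$,
\begin{equation}
\begin{split}
q(v)&\le\psi^*(v)+\phi_j(v)q(j),\\
\Psi(v)&\le2\psi^*(v)/\mu+\phi_j(v)\Psi(j).
\end{split}
\end{equation}
When the level is raised, $q(j)$ follows Eq.~(\ref{eq:ratechi}). The quantity $\Psi(j)$ can gain only when a confined avalanche is added to a confined one, so $\partial_\lambda\Psi(j)\le\E_j[\Psi(\xi);\text{confined}]$. Thus
\begin{equation}
\begin{split}
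\partial_\lambda q(j)&\le\Psi(j)+\beta_jq(j),\\
\partial_\lambda\Psi(j)&\le(2/\mu+\beta_j)\Psi(j).
\end{split}
\end{equation}
The sum $Q_j=q(j)+\mu\Psi(j)$ obeys $\partial_\lambda Q_j\le(\beta_j+3/\mu)Q_j$. Its initial value $\mu\psi^*(\nb_j)$ is bounded by (P3), and so
\begin{equation}
Q_j\le e^2h\,e^{(1+\epsilon)a_j-(1-\epsilon)R}.
\label{eq:Q}
\end{equation}

Splitting according to confinement, we find
\begin{equation}
\sum_{i\ne j}\E_j\phi_i(\xi)\le q(j)\sum_i\beta_i+\Psi(j)\le\frac{\mathcal L}{\mu}Q_j .
\end{equation}
Equation~(\ref{eq:Shub}) becomes $\partial_\lambda S(j)\le2N+\beta_jS(j)+\mathcal LQ_j\Sigma/\mu$. We integrate it with the factor $\exp\int_0^\lambda\beta_j=e^{\lambda+(1+\epsilon)a_j}$, using Eq.~(\ref{eq:Q}) and the fact that $\Sigma$ increases with $\lambda$. The result is
\begin{equation}
S(j)\le e^{(1+\epsilon)a_j}\big[N+\mathcal Le^{-(1-\epsilon)R}\Sigma\big].
\end{equation}
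Call $j$ \emph{isolated} at level $\lambda$ if $(1+\epsilon)a_j\le(1-2\epsilon)R$. An isolated hub satisfies $S(j)\le Ne^R+\mathcal Le^{-\epsilon R}\Sigma$, where the coefficient of $\Sigma$ is polynomially small in $N$. We insert this in Eq.~(\ref{eq:Shub}) for the isolated hubs, and use $S(i)\le\Sigma$ for the others. For almost every $\lambda$,
\begin{equation}
\partial_\lambda\Sigma\le N^2e^R+\Big[\frac1\mu+\sum_{i\ \text{not isolated}}\beta_i\Big]\Sigma .
\end{equation}
Gronwall's inequality now yields
\begin{equation}
\ln\Sigma\le R+\sum_i\big[(1+\epsilon)a_i-(1-2\epsilon)R\big]_++C\ln N .
\end{equation}
The right-hand side is at most $W(\lambda')+C\ln N$, where $\lambda'=\lambda\sqrt{(1+\epsilon)/(1-2\epsilon)}$. We take $\epsilon$ small and use Eq.~(\ref{eq:convex}). For each $\theta<1$ there is then $c_\theta>0$ such that
\begin{equation}
\max_vS_{\theta x_c}(v)\le e^{(1-c_\theta)L}.
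\label{eq:below}
\end{equation}

For the opposite bound we need a statement in probability. We first show that large hubs reach all the others. Take a hub $j\ne i$ as the target. The private neighbors of $i$ belong to the range of an avalanche from $i$, so Eqs.~(\ref{eq:ratechi}) and (\ref{eq:low}) give
\begin{equation}
\partial_\lambda\chi(i)\ge(1-\epsilon)\lambda w_i\,\chi(i)[1-\chi(i)].
\end{equation}
Integrating this logistic inequality from $\lambda_0$ and using (P3), we get
\begin{equation}
1-\chi(i)\le e^{1+(1+\epsilon)R-(1-\epsilon)a_i},\qquad\lambda\ge\lambda_0 .
\end{equation}
Put $R'=(1+2\epsilon)R/(1-\epsilon)$, and let $J_\lambda$ consist of vertex 1 and the hubs with $a_i\ge R'$. An avalanche from any $i\in J_\lambda$ selects every member of $J_\lambda$, except with probability at most $\eta=he^{1-\epsilon R}\to0$. This is trivial if $J_\lambda=\{1\}$, and otherwise every member has $a_i\ge R'$.

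Now fix $\theta>\theta'>1$. By Eq.~(\ref{eq:convex}), $W(\theta'x_c)\ge(1+3c_\theta)L$ for some $c_\theta>0$. As the target we take marks of probability $\delta=e^{-(1+2c_\theta)L}$, and we put $Y=\sum_{j\in J_\lambda}w_j\chi(j)$. If all of $J_\lambda$ has been selected, the range contains the private neighbors of all its members. Hence, for $i\in J_\lambda$,
\begin{equation}
\partial_\lambda\chi(i)\ge[1-\eta-\chi(i)]\,(1-\epsilon)\lambda Y .
\label{eq:coop}
\end{equation}
Let $\lambda_1=\theta x_c/(1+\epsilon)$, and suppose that $\chi(i)\le\epsilon/2$ at level $\lambda_1$ for all $i\in J_{\lambda_1}$. Since $\chi$ increases with the level, below $\lambda_1$ we have
\begin{equation}
\partial_\lambda\ln Y\ge(1-\epsilon)^2\lambda\sum_{i\in J_\lambda}w_i ,
\end{equation}
and $Y$ can only jump upward when $J_\lambda$ grows. Therefore
\begin{equation}
\ln\frac{Y(\lambda_1)}{Y(0)}\ge(1-\epsilon)^2\Big[a_1+\sum_{i\ge2}(a_i-R')_+\Big]_{\lambda=\lambda_1}.
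\end{equation}
For small $\epsilon$ we have $\lambda_1\sqrt{R/R'}\ge\theta'x_c$, so the bracket is at least $W(\theta'x_c)$. On the other hand, $Y(0)=w_1\delta$ and $Y\le hw_1$, so the left-hand side is at most $(1+2c_\theta)L+\ln h$. For small $\epsilon$ this is a contradiction.

Some $i\in J_{\lambda_1}$ thus has $\chi(i)>\epsilon/2$ at level $\lambda_1$, and it also has $a_i\ge R$ there. Above $\lambda_1$ we have $Y\ge\epsilon w_i/2$. Integrating Eq.~(\ref{eq:coop}) for vertex 1 from $\lambda_1$ to $\theta x_c$ gives $1-\chi(1)\le\eta+e^{-\epsilon^2R/2}\to0$. Since $\chi(1)\le\Prob_1(s>n)+n\delta$ for every $n$, we conclude that at level $\theta x_c$, with $\theta>1$,
\begin{equation}
\Prob_1\big(s>e^{(1+c_\theta)L}\big)\to1 .
\label{eq:above}
\end{equation}

\section{Stationary threshold}\label{sec:stat}

We now prove Eq.~(\ref{eq:goal}). Fix $\theta\ne1$ and put $\lambda=\theta x_c$. Choose $\epsilon<c_\theta/3$, and let $v$ be typical in the sense of (P5).

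Suppose first that $\theta<1$. The event $\ell(v)\le\lambda$ requires that the present step belong to a $\lambda$-run that began with the selection of a vertex of $\nb_v$. We sum over the starting time of the run. Stationarity and Eq.~(\ref{eq:run}) give
\begin{equation}
\Prob[\ell(v)\le\lambda]\le f(\nb_v)\big[1+N\lambda\max_zS_\lambda(z)\big].
\end{equation}
By Eqs.~(\ref{eq:psi}) and (\ref{eq:f}), $f(\nb_v)\le N^Ce^{-(1-\epsilon)L}$. With Eq.~(\ref{eq:below}), the probability is at most $N^Ce^{-(c_\theta-\epsilon)L}$, which tends to zero.

Suppose next that $\theta>1$, and put $n=\lceil e^{(1+2\epsilon)L}\rceil$. Let $u$ be either $v$ or vertex 1. We claim that $u$ is selected whp in a given window of $n$ stationary steps.

Call a step \emph{near} if the selected vertex is within distance $d_0$ of $H$. Start a $\lambda_0$-run at the first near step of the window. Whenever a run ends, start another at the next near step. Given the past, each run has mean length at most $N^3$. By Eq.~(\ref{eq:low}), (P3), and (P5), it selects $u$ with conditional probability at least
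\begin{equation}
p_{\lambda_0}^{(1+\epsilon)D+d_0}=e^{-[1+\epsilon+o(1)]L}.
\end{equation}
The mean total length of the runs up to and including the first successful one is therefore at most $N^3e^{[1+\epsilon+o(1)]L}=o(n)$. Steps outside the runs are not near, and their mean number in the window is $o(n)$ by Eq.~(\ref{eq:f}) and (P4). If $u$ is not selected, one of these two counts is at least $n/2$. Markov's inequality proves the claim.

Thus, whp, vertex 1 is selected during the steps $1,\dots,n$. The $\lambda$-run that starts at its first selection contains a $\lambda$-avalanche from vertex 1. By Eq.~(\ref{eq:above}), it lasts beyond step $2n$ whp. Also whp, $v$ is selected during the steps $n+1,\dots,2n$. On these events no value above $\lambda$ is selected between the last refreshment of $v$ and step $2n$, so $\ell(v)\le\lambda$ at that step. By stationarity, $\Prob[\ell(v)\le\lambda]\to1$.

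Both estimates are uniform over typical vertices. This proves Eq.~(\ref{eq:goal}), and hence Eq.~(\ref{eq:main}). It also shows that every class of vertices forming a nonvanishing fraction of the component has the same threshold.

\section{Comparison with earlier results}\label{sec:compare}

We evaluate Eq.~(\ref{eq:xc}) for the static model, for which $w_j\simeq(1-\alpha)\langle k\rangle(N/j)^\alpha$.

First, for $\gamma>3$ we have $\nu=\langle k\rangle(1-\alpha)^2/(1-2\alpha)$ and
\begin{equation}
\begin{split}
x_c&\simeq\left[\frac{\alpha\,\Gamma}{(1-\alpha)\langle k\rangle\ln\nu}\right]^{1/2}\frac{\ln N}{N^{\alpha/2}},\\
\Gamma&=\min_{m\ge1}\frac{\alpha+(1-2\alpha)m}{\sum_{j=1}^mj^{-\alpha}} .
\end{split}
\label{eq:static1}
\end{equation}
The threshold tends to zero, whereas Eq.~(\ref{eq:mf}) tends to $1/(\nu+2)$. Since $(1-\alpha)2^{-\alpha}>1-2\alpha$, the term $m=2$ is always smaller than the term $m=1$. The largest hub alone therefore never gives the right constant.

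Second, for $2<\gamma<3$ the optimal $m$ is asymptotic to $(\gamma-2)L/R$, which grows as $\ln\ln N$. Replacing the sum of the weights by an integral gives $x_c^2\simeq2R^{1-\alpha}[(\gamma-2)L]^\alpha/w_1$. With $r_\gamma=R/\ln N$, this reads
\begin{equation}
x_c\simeq\left[\frac{2r_\gamma^{1-\alpha}\ln N}{(1-\alpha)\langle k\rangle N^{\alpha}}\right]^{1/2}
\left[\frac{(1-\alpha)\ln\ln N}{2|\ln(\gamma-2)|}\right]^{\alpha/2}.
\end{equation}
Equation~(\ref{eq:mf}) is of order $N^{1-2\alpha}$ here. It is too large by a power of $N$ for $\gamma>5/2$, and too small by a power of $N$ for $\gamma<5/2$. The two branches of $r_\gamma$ meet at $\gamma=2+1/\sqrt2$. Above this value the hubs reach each other mainly through direct links, and below it through common neighbors.

Finally, Ref.~\cite{MGK} simulated $\gamma=3.6$, $\langle k\rangle=4$, and $N=10^6$, and found critical avalanches near $x=0.1$. For these $\gamma$ and $\langle k\rangle$, Eq.~(\ref{eq:static1}) has $m=5$ and gives $x_c\simeq0.19\,N^{-5/26}\ln N$, which is $0.18$ at $N=10^6$. Agreement should not be expected at this size, since the asymptotic regime requires $\nu x_c\ll1$ and here $\nu x_c\approx1.2$. The asymptotic form drops below $1/(\nu+2)\approx0.12$ only between $N=10^7$ and $10^8$. This may explain why the simulations of Ref.~\cite{LK}, with $N\le10^6$, suggested a positive limit.

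\section{Conclusions}

We have determined the threshold of the quenched BS model on random SF networks to leading order, for all $\gamma>2$ other than $\gamma=3$. The stationary density has a sharp step at the position given by Eq.~(\ref{eq:xc}). The correlations neglected in Eq.~(\ref{eq:mf}) change even the power of $N$, except at $\gamma=5/2$. They confine the activity to a bounded distance from a few hubs, and the threshold is the level at which these hubs jointly sustain an avalanche long enough to reach a typical vertex. The marginal case $\gamma=3$, the corrections to the leading order, and the full avalanche size distribution are not settled here.

\appendix
\section{}

Here we prove (P1)--(P5). The distance estimates follow standard arguments for such networks~\cite{CL,NR}, but we need them for paths that end at hubs and so give the proofs. Let $w(\cdot)$ denote the total weight of a set, and let $\epsilon_1>0$ be arbitrarily small. The bounds on the weights imply that $\Omega$ is of order $N$. They also imply that the vertices of weight at least $y$ have total weight of order $Ny^{2-\gamma}$ for $C\le y\le cN^\alpha$, and that the upper bound holds for all $y\ge C$.

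\emph{Degrees.} Let $u\notin H$ and $w_u\le N^{(1-\alpha)/2}$. Then $u$ is a private neighbor of the hub $j$ with probability $[1-o(1)]w_uw_j/\Omega$. These events are independent for different $u$, and such vertices carry weight $[1-o(1)]\Omega$. The mean degree of $j$ is at most $w_j$. By Chernoff's bound, the degree and the number of private neighbors of every hub are both $[1+o(1)]w_j$ whp.

\emph{Growth of balls.} Fix $1<\nu'<\nu''<\nu$, where $\nu=\infty$ for $\gamma<3$. We can choose a set $U$ of vertices of bounded weight with $\liminf\sum_{u\in U}w_u^2/\Omega>\nu''$. Explore the network breadth first from $v$, one vertex at a time, without examining links to hubs other than $v$. Suppose that the discovered weight is still at most $N^{1-\alpha/2}$ and that $z$ is processed. For a small constant $\tau>0$, the newly discovered weight $\Delta$ satisfies
\begin{equation}
\E e^{-\tau\Delta}\le\exp\Big[-\sum_u\pi_{zu}(1-e^{-\tau w_u})\Big]\le e^{-\tau\nu''w_z},
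\end{equation}
where the sum is over the undiscovered part of $U$.

Let $X$ be $\nu''$ times the processed weight minus the discovered weight. Then $e^{\tau X}$ is a supermartingale starting below one, stopped when the discovered weight exceeds $N^{1-\alpha/2}$. By the maximal inequality, $X$ stays below $(\nu''-\nu')T$, except with probability $e^{-cT}$. In that case the balls $B_r$ of the exploration obey
\begin{equation}
w(B_{r+1})\ge\min\{\nu'w(B_r),N^{1-\alpha/2}\}
\label{eq:growth}
\end{equation}
whenever $w(B_r)\ge T$. Within $CT$ steps, the ball either reaches weight $T$ or stops growing. A ball of weight at least $N^{1-\alpha+\epsilon_1}$ is linked to every hub other than $v$, except with probability $\exp(-N^{\epsilon_1/2})$.

\emph{Upper bounds on distances.} We use Eq.~(\ref{eq:growth}) with four choices of $T$.

(i) Let $v$ be a hub and $T=w_v$. Whp all hubs lie in one component at mutual distance $O(\ln N)$. For $\gamma>3$ their distances are at most $(1-2\alpha+\epsilon_1)\ln N/\ln\nu$, since $\nu'$ can be taken close to $\nu$.

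(ii) Let $T=C\ln N$ with $C$ large. A union bound shows that whp every vertex is either within distance $O(\ln N)$ of $H$ or in a component of size $O(\ln N)$.

(iii) Let $T$ be a large constant. A positive fraction of the vertices have weight at least $T$, and each of them is connected to $H$ with probability at least $1-e^{-cT}-o(1)$. With probability at least $1-2e^{-cT}-o(1)$, half of them are connected to $H$. The component of $H$ is thus the giant one, and any set of $o(N)$ vertices is a vanishing fraction of it in probability.

(iv) Let $\gamma>3$ and $T=\sqrt{\ln N}$. Whp, a given vertex is either outside the giant component or within distance $(1-\alpha+\epsilon_1)\ln N/\ln\nu$ of every hub. Here (i) covers the case in which the ball stops growing and is linked to $H$. Note that $D=(1-\alpha)\ln N/\ln\nu$.

For $\gamma<3$, call a vertex \emph{heavy} if its weight is at least $N^{1-\alpha+\epsilon_1}$. The hubs are heavy, and there are at least $cN^{3-\gamma-2\epsilon_1}$ heavy vertices. Whp, every heavy vertex is linked to every hub other than itself.

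Now put $T=\sqrt{\ln\ln N}$. All but $o(N)$ vertices have weight below $T$. Starting from one of them, explore only such vertices. A ball of weight at least $T$ is linked to a vertex of weight at least $T$, except with probability $\exp(-cT^{3-\gamma})$. So whp either the starting point is outside the giant component, or a vertex of weight at least $T$ is found within distance $CT$.

Fix $1<\zeta<1/(\gamma-2)$, and take $\epsilon_1$ so small that $\zeta(1-\alpha+\epsilon_1)<\alpha$. A vertex of weight $y\ge T$ that is not heavy has a neighbor of weight at least $y^\zeta$, except with probability $\exp(-cy^{1-\zeta(\gamma-2)})$. Successive steps of this kind examine new pairs, and their failure probabilities sum to $o(1)$. A heavy vertex is reached within $\lceil\ln\ln N/\ln\zeta\rceil$ steps. Since $D=\ln\ln N/|\ln(\gamma-2)|$ and $\zeta$ can be taken close to $1/(\gamma-2)$, the distance bound in (P5) follows.

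\emph{Matrix bounds.} Let $\Pi=(\pi_{uv})$, with zero diagonal. The mean number of self-avoiding paths of length $n$ from $u$ to $v$ is at most $(\Pi^n)_{uv}$. For $\gamma>3$, put $\kappa=\sum_uw_u^2/\Omega$. Then
\begin{equation}
(\Pi^n)_{uv}\le w_uw_v\kappa^{n-1}/\Omega .
\label{eq:paths}
\end{equation}
For $\gamma<3$ we have $\pi_{uv}\le\min\{1,C(N^{3-\gamma}/uv)^\alpha\}$. Since $2\alpha>1$, this gives $\sum_v\pi_{uv}^2\le CN^{3-\gamma}/u$, and we put $\kappa=C(N^{3-\gamma}\ln N)^{1/2}$. In both cases
\begin{equation}
\|\Pi\|\le\kappa,\qquad\sum_v(\Pi^n)_{uv}\le Cw_1\kappa^{n-1}.
\label{eq:kappa}
\end{equation}
For $\gamma<3$, the second bound holds because the vector of row sums of $\Pi$ has norm at most $(\sum_uw_u^2)^{1/2}\le Cw_1$. Moreover $\mu\kappa\le N^{-c}$ in both cases, since for $\gamma<3$
\begin{equation}
(\mu\kappa)^2=N^{-(1-\alpha)^2/\alpha+o(1)} .
\label{eq:mukappa}
\end{equation}

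We use the matrix Bernstein inequality~\cite{Tropp}. Let $X_k$ be independent centered symmetric matrices of size at most $N$, with $\|X_k\|\le1$ and $\|\sum_k\E X_k^2\|\le V$. Then $\|\sum_kX_k\|\ge t$ has probability at most $2N\exp[-t^2/(2V+2t/3)]$. We apply it to the links outside $H$, with $V=w_h$. Whp, $\|A\|\le1+\kappa+3\sqrt{w_h\ln N}$. The choice of $h$ gives $\mu\|A\|=o(1)$, which completes (P1).

\emph{Walk sums.} Cutting a walk at its last exits splits it into a self-avoiding path and a closed walk at each non-hub vertex of the path. The closed walks at one vertex have total weight at most $(1-\mu\|A\|)^{-1}=1+o(1)$. So $\psi_j(v)$ is at most the sum of $\hat\mu^{\rm length}$ over self-avoiding paths from $v$ to $j$, where $\hat\mu=(1+\epsilon/2)\mu$. The same argument bounds $\mu\psi_j(\nb_i)$ by the corresponding sum from $i$ to $j$.

Paths of length one contribute at most $\hat\mu[1+o(1)]w_j$ to $\sum_{v\notin H}\psi_j(v)$. By Eq.~(\ref{eq:kappa}), longer paths contribute at most $C\mu w_1N^{-c}$ on average. Markov's inequality and a union bound over the hubs complete (P2).

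The mean number of all self-avoiding paths of length $n$ is at most $N\kappa^n$. Whp, their number is therefore at most $N^3\kappa^n$ for every $n$. Hence, for $r\ge1$,
\begin{equation}
\begin{split}
\sum_{v:\,d(v,H)\ge r}\psi(v)&\le2N^3(\hat\mu\kappa)^r,\\
\mu\psi_j(\nb_i)&\le2N^3(\hat\mu\kappa)^{d(i,j)} .
\end{split}
\label{eq:tail}
\end{equation}
The first line gives (P4).

Let $\gamma>3$. Summing Eq.~(\ref{eq:paths}) over short lengths shows that whp all distances between hubs exceed $(1-2\alpha-\epsilon_1)\ln N/\ln\nu$. It also shows that all but $o(N)$ vertices are farther than $(1-\alpha-\epsilon_1)\ln N/\ln\nu$ from $H$. Since $\hat\mu\kappa=N^{-\alpha/2+o(1)}$, Eq.~(\ref{eq:tail}) gives the bounds on $\psi$ in (P3) and (P5). By Eq.~(\ref{eq:low}), a $\lambda_0$-avalanche from $i$ selects $j$ with probability at least $p_{\lambda_0}^{d(i,j)}$. Together with (i), this completes (P3).

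Let $\gamma<3$. The path sum from $i$ to $j$ has mean at most $\hat\mu+2(\hat\mu\kappa)^2=e^{-[1+o(1)]R}$, by Eq.~(\ref{eq:mukappa}). Markov's inequality and a union bound give the upper bound in (P3). For the lower bound, take $j$ as the target. The direct link gives $\chi(i)\ge p_{\lambda_0}$. The heavy vertices are common neighbors of $i$ and $j$, so Eqs.~(\ref{eq:ratechi}) and (\ref{eq:low}) also give
\begin{equation}
\partial_\lambda\chi(i)\ge cN^{3-\gamma-2\epsilon_1}\lambda\,[1-\chi(i)] .
\end{equation}
At level $\lambda_0$ this yields $\chi(i)\ge N^{-(1-\alpha)^2/\alpha-3\epsilon_1}$. The larger of the two bounds completes (P3).

It remains to bound $\psi(v)$ in (P5) for $\gamma<3$. Now fix $\zeta>1/(\gamma-2)$, and let $B_r$ be the ball around $v$ in the whole network. If $w(B_r)\le y$ with $y$ large, the conditional probability that $w(B_{r+1})>y^\zeta$ is at most
\begin{equation}
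\sum_u\frac{yw_u}{\Omega}\min\Big\{1,\frac{2w_u}{y^\zeta}\Big\}\le Cy^{1-\zeta(\gamma-2)} .
\end{equation}
All but $o(N)$ vertices have $w_v\le\ln N$. Starting from $y=\ln N$, the failure probabilities sum to $o(1)$. So whp the ball of radius $r=\lfloor(1-\epsilon_1)\ln\ln N/\ln\zeta\rfloor$ has weight $N^{o(1)}$. It then contains no hub and only $N^{o(1)}$ vertices. Iterating Eq.~(\ref{eq:psi}) gives
\begin{equation}
\psi(v)\le(\mu|B_r|)^r\sqrt N=N^{-[\alpha/2+o(1)]r}.
\end{equation}
Taking $\zeta$ close to $1/(\gamma-2)$ and $\epsilon_1$ small completes (P5).

\end{document}
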